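\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.2in]{geometry}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{The class of ordinals is not definably weakly compact in a universe with a hierarchy, but can be without Power Set or Foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
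Enayat and Hamkins proved that $\Ord$ is not weakly compact for definable classes in any model of $\ZFC$. We determine how far this survives the removal of Power Set, Foundation and Choice. Let $\ZF_0$ consist of the remaining axioms, with Collection, and let $\WC$ be $\GBC$ + ``$\Ord$ is weakly compact''.

\head{Theorem A.}\textit{Let $\N\models\ZF_0$. Suppose that $\N$ is the union of a definable $\Ord$-sequence of sets, or that $\LL^{\N}$ has no expansion to a model of $\WC$. Then the tree property, the relation $\Ord\to(\Ord)^2_2$, and $\mathcal L_{\infty,\omega}$-compactness for theories of size $\Ord$ all fail for definable classes in $\N$.}

\medskip
The hypothesis cannot be dropped.

\head{Theorem B.}\textit{Let $(\M,\X)$ be a countable model of $\WC$. Then $\M$ is a definable inner model of a model of $\ZFC$ without Power Set, and also of a model of $\ZFC$ without Foundation, in which the tree property and $\Ord\to(\Ord)^2_2$ hold for definable classes.}

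\head{Theorem C.}\textit{Each of these two theories has a model with the definable tree property iff $\ZFC$ is consistent with the Levy scheme of $\Sigma_n$-correct $n$-Mahlo cardinals.}
\end{abstract}

\sect{1.~Introduction \& Preliminaries}

Enayat and Hamkins \cite{EH} showed that each model of $\ZFC$ has a definable $\Ord$-tree without a definable cofinal branch, and deduced the failure of the definable partition and compactness properties. Their trees consist of choice functions for $\VV_\alpha$ and of theories with constants from $\VV_\alpha$. Without Power Set the levels of such trees may be proper classes, so the argument says nothing about structures such as $H(\omega_2)$.

In Section 2 we prove Theorem A with a different tree. It needs some definable hierarchy, but no other consequence of Power Set or Foundation, and no choice. The coloring obtained is one of pairs of ordinals, as asked for in \cite[Remark 3.6]{EH}. We then ask whether the hierarchy can be eliminated too. Section 3 describes forests that code a sequence of classes so that each formula can read only finitely many of them. Sections 4 and 5 make these forests definable, at the cost of Power Set and of Foundation respectively, and so prove Theorem B. In Section 6 the two directions are combined to give Theorem C, and two cases that we have not settled are recorded.

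The closest earlier work, besides \cite{EH}, is Enayat's analysis of $\WC$ \cite{E04,E22}, surveyed in \cite{E26}, and his choiceless results on end extensions \cite{E24}. All of these assume Power Set and Foundation. Leshem \cite{Le} studied trees definable over $H(\kappa)$, but did not require the branch to be definable. We also note that strong hypotheses give a definable partition relation without Power Set by a classical argument. Under projective determinacy, Solovay's coding argument puts each projective coloring of $[\omega_1]^2$ in $\LL[x]$ for some real $x$, and $x^\#$ supplies a projective homogeneous set. Theorem B uses the optimal hypothesis, and it can leave any prescribed $\VV_\alpha$ unchanged.

We work in $\ZFC$. Models may be ill-founded, and ``definable'' always allows parameters. Formulae are built with $\neg,\wedge,\forall$, and the \emph{complexity} of a formula is the number of occurrences of these symbols.

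\head{1.1.~Definitions.}

\noindent\textbf{(a)} $\ZF_0$ consists of Extensionality, Pairing, Union, Infinity, Separation and Collection. Let AC say that every set can be well-ordered. Then $\ZFC^-$ is $\ZF_0$ + Foundation + AC, and $\ZFC^{-\mathrm f}$ is $\ZF_0$ + Power Set + AC. Ordinals are transitive sets strictly well-ordered by $\in$. An \emph{inner model} is a transitive submodel with the same ordinals.

\smallskip\noindent\textbf{(b)} A model $\N\models\ZF_0$ is \emph{layered} if its universe is the union of a definable sequence of sets $\langle W_\alpha:\alpha\in\Ord\rangle$.

\smallskip\noindent\textbf{(c)} An \emph{$\Ord$-tree} is a class tree of height $\Ord$ whose levels are sets. A \emph{cofinal branch} is a chain meeting every level. $\N$ has the \emph{definable tree property} if each of its definable $\Ord$-trees has a definable cofinal branch.

\smallskip\noindent\textbf{(d)} $\Ord\to(\Ord)^n_\mu$ \emph{holds definably} in $\N$ if every definable $c:[\Ord]^n\to\mu$ has a definable homogeneous proper class. The \emph{definable proper class partition property} is the corresponding statement for 2-colorings of pairs from an arbitrary definable proper class.

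\smallskip\noindent\textbf{(e)} $\WC$ is G\"odel--Bernays class theory with global choice ($\GBC$), together with ``every $\Ord$-tree has a cofinal branch''. The \emph{Levy scheme} $\Lambda$ asserts, for each meta-theoretic $n$, that there is an $n$-Mahlo cardinal $\kappa$ with $\VV_\kappa\prec_{\Sigma_n}\VV$.

\medskip
Recursion on ordinals and satisfaction for set structures are available in $\ZF_0$. So is $\LL$, which satisfies $\ZFC^-+\VV=\LL$ and G\"odel's condensation lemma. Collection gives the \emph{pigeonhole principle}: a definable map from a proper class of ordinals into a set is constant on a proper class. We use two further known results.

\head{1.2.~Theorem}(Enayat; \cite[Theorem 2.1]{E04} and \cite[Section 2.4]{E22}).

\noindent\textbf{(a)} \textit{If $(\M,\X)\models\WC$, then $\M\models\ZFC+\Lambda$.}

\noindent\textbf{(b)} \textit{Every consistent completion of $\ZFC+\Lambda$ holds in the set part of a countable model of $\WC$.}

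\noindent\textbf{(c)} \textit{For each meta-theoretic $n\geq1$, $\WC$ proves $\forall\mu\ \Ord\to(\Ord)^n_\mu$.}

\head{1.3.~Theorem}(Jensen's global square \cite{Je}; see also \cite{FK}). \textit{Assume $\VV=\LL$. There is a definable assignment, to each singular limit ordinal $\beta$, of a club $S_\beta\subseteq\beta$ of order type less than $\beta$, such that every limit point $\gamma<\beta$ of $S_\beta$ is singular and satisfies $S_\gamma=S_\beta\cap\gamma$.}

\medskip
The proof of Theorem 1.3 works with Skolem hulls in the first level of $\LL$ at which $\beta$ becomes singular, and makes no use of Power Set. We apply it in $\ZFC^-$, and only in Lemma 2.4.

\sect{2.~The failure of the definable tree property without Power Set}

The goal of this section is Theorem 2.5. We argue inside a model $\N$ of $\ZF_0$. The first lemma is a class version of Todor\v cevi\'c's construction of trees from minimal walks \cite{To}.

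\head{2.1.~Definition.}A \emph{$C$-sequence} is a definable sequence $\langle C_\beta:\beta\in\Ord\rangle$ such that $C_\beta\subseteq\beta$, and $C_\beta\setminus\xi\neq\varnothing$ for all $\xi<\beta$. It is \emph{thin} if $\{C_\beta\cap\alpha:\beta\in\Ord\}$ is a set for every $\alpha$. A \emph{thread} is an unbounded class $D\subseteq\Ord$ such that for every $\alpha$ there is $\beta$ with $D\cap\alpha=C_\beta\cap\alpha$.

\head{2.2.~Lemma.}\textit{If some thin $C$-sequence has no definable thread, then there is a definable $\Ord$-tree with universe $\Ord$ that has no definable cofinal branch.}

\head{Proof.}For $\xi\leq\beta$, the walk from $\beta$ to $\xi$ is the sequence $\beta=\beta_0>\dots>\beta_k=\xi$ with $\beta_{i+1}=\min(C_{\beta_i}\setminus\xi)$. Put
\[
t_\beta(\xi)=\langle C_{\beta_i}\cap\xi:i<k\rangle,\qquad T=\{t_\beta\res\alpha:\alpha\leq\beta\},
\]
and order $T$ by inclusion.

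Let $\xi<\alpha\leq\beta$, and let $\langle\beta_i:i\leq k\rangle$ be the walk from $\beta$ to $\alpha$. If $i<k$ is least such that $C_{\beta_i}\cap[\xi,\alpha)$ is nonempty, and $\gamma$ is the minimum of this set, then
\[
t_\beta(\xi)=\langle C_{\beta_j}\cap\xi:j\leq i\rangle^\frown t_\gamma(\xi).
\]
If there is no such $i$, then $t_\beta(\xi)=\langle C_{\beta_j}\cap\xi:j<k\rangle^\frown t_\alpha(\xi)$. So $t_\beta\res\alpha$ is determined by $\alpha$ and the finite sequence $t_\beta(\alpha)$. By thinness, $T$ is an $\Ord$-tree. Listing the nodes first by level, and then by the least $\beta$ that produces them, identifies $T$ with $\Ord$.

Suppose $b$ is the union of a definable cofinal branch. Call $i\in\omega$ \emph{stable} if there are an ordinal $\zeta$ and a sequence $\sigma$ of length $i$ such that $b(\xi)$ extends $\sigma$ for all $\xi\geq\zeta$. Clearly $0$ is stable. If every $i$ were stable, Collection would give a $\xi$ for which $b(\xi)$ is infinite. Fix a stable $i$, with witnesses $\zeta$ and $\sigma$, such that $i+1$ is not stable.

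Given $\eta>\zeta$, choose $\beta$ with $b\res(\eta+1)=t_\beta\res(\eta+1)$, and let $\beta_0>\beta_1>\cdots$ be the walk from $\beta$ to $\eta$. For $\xi\in[\zeta,\eta)$, the walk from $\beta$ to $\xi$ also begins with $\beta_0,\dots,\beta_i$. Indeed, if it reaches $\beta_j$ with $j<i$, then $C_{\beta_j}\cap\xi=\sigma(j)=C_{\beta_j}\cap\eta$, so the two walks take the same next step. Since $\beta_i\geq\eta>\xi$, we have
\[
b(\xi)(i)=C_{\beta_i}\cap\xi\quad\text{for all }\xi\in[\zeta,\eta).
\]
As $\eta$ was arbitrary, the definable class $D=\bigcup_{\xi\geq\zeta}b(\xi)(i)$ satisfies $D\cap\xi=b(\xi)(i)$ for all $\xi\geq\zeta$. It is unbounded because $i+1$ is not stable. So $D$ is a definable thread.\done

\medskip
As in \cite{EH}, the contradiction in the next lemma comes from Tarski's theorem on the undefinability of truth.

\head{2.3.~Lemma.}\textit{If $\N$ is layered, then it has a thin $C$-sequence with no definable thread.}

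\head{Proof.}We may assume that the sets $W_\alpha$ are nonempty, increasing, and continuous at limits. Let $\Phi_n$ be the set of formulae of quantifier depth at most $n$, and let $\Phi_\omega$ be the set of all formulae. For $n\leq\omega$, write $\alpha\preceq_n\beta$ if $\alpha\leq\beta$ and the structures $(W_\alpha,\in)$ and $(W_\beta,\in)$ agree on $\Phi_n$, with parameters from $W_\alpha$. Put $E_n(\beta)=\{\alpha<\beta:\alpha\preceq_n\beta\}$. Then $E_0(\beta)=\beta$, each $E_n(\beta)$ is closed in $\beta$ by the Tarski--Vaught test, and
\[
E_n(\gamma)=E_n(\beta)\cap\gamma\quad\text{whenever }\gamma\in E_n(\beta).\tag{$*$}
\]
For $n<\omega$ and $\rho\leq\gamma$, let
\[
\Sigma_{n,\rho}(\gamma)=\{(\psi,\vec a):\psi\in\Phi_n,\ \vec a\in W_\rho^{<\omega},\ W_\gamma\models\exists y\,\psi(y,\vec a)\}.
\]
If $\rho\leq\gamma\preceq_n\gamma'$, then $\Sigma_{n,\rho}(\gamma)\subseteq\Sigma_{n,\rho}(\gamma')$. Call $\gamma>\rho$ an \emph{$(n,\rho)$-jump} if $\Sigma_{n,\rho}(\gamma)\neq\Sigma_{n,\rho}(\alpha)$ for all $\alpha\in E_n(\gamma)\setminus\rho$.

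Put $C_0=\varnothing$ and $C_{\alpha+1}=\{\alpha\}$. Now let $\beta$ be a limit ordinal. For $n<\omega$ and $\rho<\beta$, let $h_n(\rho)$ be the least $\gamma\in(\rho,\beta]$ such that for every $(\psi,\vec a)\in\Sigma_{n,\rho}(\beta)$ there is $y\in W_\gamma$ with $W_\beta\models\psi(y,\vec a)$.

\smallskip\noindent\textbf{Case I.} $E_\omega(\beta)$ is unbounded in $\beta$. Put $C_\beta=E_\omega(\beta)$.

\smallskip\noindent\textbf{Case II.} Case I fails, and there are $n<\omega$ and $\rho<\beta$ such that $E_n(\beta)$ is unbounded in $\beta$ and $h_n(\rho)=\beta$. Take the lexicographically least such pair, and put
\[
C_\beta=\{\rho\}\cup\{\gamma\in E_n(\beta):\gamma\text{ is an $(n,\rho)$-jump}\}.
\]
To see that $C_\beta$ is unbounded, let $\rho<\alpha\in E_n(\beta)$. Then $\Sigma_{n,\rho}(\alpha)\neq\Sigma_{n,\rho}(\beta)$, since otherwise $h_n(\rho)\leq\alpha$. Each member of $\Sigma_{n,\rho}(\beta)$ lies in $\Sigma_{n,\rho}(\gamma)$ for all large $\gamma\in E_n(\beta)$. So there is a least $\gamma\in E_n(\beta)$ above $\alpha$ with $\Sigma_{n,\rho}(\gamma)\neq\Sigma_{n,\rho}(\alpha)$. By $(*)$ it is a jump.

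\smallskip\noindent\textbf{Case III.} Cases I and II fail. If there is $m<\omega$ such that $E_m(\beta)$ is unbounded and $E_{m+1}(\beta)$ is bounded, put $\rho_0=\sup E_{m+1}(\beta)$ and $\rho_{i+1}=h_m(\rho_i)$. Otherwise $E_n(\beta)$ is unbounded for all $n<\omega$, and we put $\rho_0=\sup E_\omega(\beta)$ and $\rho_{i+1}=h_i(\rho_i)$. Each $\rho_i$ is below $\beta$, by the failure of the earlier cases. By the Tarski--Vaught test, $\gamma=\sup_i\rho_i$ satisfies $\gamma\preceq_{m+1}\beta$ or $\gamma\preceq_\omega\beta$, respectively. Since $\gamma>\rho_0$, it follows that $\gamma=\beta$. Put $C_\beta=\{\rho_i:i<\omega\}$.

\smallskip
For thinness, fix $\alpha$. It suffices to consider $\beta>\alpha$ with $C_\beta\cap\alpha$ infinite. Then $\beta$ falls under Case I or II, and $\gamma=\sup(C_\beta\cap\alpha)$ belongs to $E_\omega(\beta)$ or $E_n(\beta)$, respectively. By $(*)$, the set $C_\beta\cap\alpha$ is determined by $\gamma$ in Case I, and by $(n,\rho,\gamma)$ in Case II. Here $\rho,\gamma\leq\alpha$, so the sequence is thin.

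Suppose $D$ is a definable thread, and let $\beta(\alpha)$ be least with $D\cap\alpha=C_{\beta(\alpha)}\cap\alpha$. Once $D\cap\alpha$ has order type greater than $\omega$, the ordinal $\beta(\alpha)$ falls under Case I or II. By the pigeonhole principle, either Case I, or Case II with a fixed $n$, occurs for unboundedly many $\alpha$.

In the second event let $\rho=\min D$. Then $\Sigma_{n,\rho}(\gamma)$ is strictly increasing for $\gamma\in D\setminus\{\rho\}$. Send each member of the union of these sets to the first such $\gamma$ at which it appears. This is a definable map from a subset of $\Phi_n\times W_\rho^{<\omega}$ onto an unbounded class, contrary to Collection.

In the first event $\langle(W_\gamma,\in):\gamma\in D\rangle$ is an elementary chain whose union is the universe. Hence, for each standard formula $\varphi$, the statement $\varphi(\vec a)$ holds iff $W_\gamma\models\varphi(\vec a)$ for some $\gamma\in D$ with $\vec a\in W_\gamma^{<\omega}$. This contradicts Tarski's theorem.\done

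\head{2.4.~Lemma.}\textit{Suppose that in $\N$ every definable $\Ord$-tree with universe $\Ord$ has a definable cofinal branch. Then $\LL^{\N}$ has an expansion to a model of $\WC$.}

\head{Proof.}Suppose first that $\LL$ has a largest cardinal $\kappa$. Then every limit $\beta>\kappa$ is singular in $\LL$, and we let $C_\beta$ be the set $S_\beta$ given by Theorem 1.3 in $\LL$. Put $C_\beta=\beta$ for $\beta\leq\kappa$, and $C_{\alpha+1}=\{\alpha\}$ for $\alpha\geq\kappa$. For $\alpha<\beta$, the set $S_\beta\cap\alpha$ is either finite, or the union of a finite set and some $S_\gamma$ with $\gamma\leq\alpha$. So the sequence is thin, and by Lemma 2.2 it has a definable thread $D$. Choose a limit $\gamma>\kappa$ such that $D\cap\gamma$ has order type $\gamma$. A longer initial segment of $D$ is an initial segment of some $S_\beta$. Hence $S_\gamma=D\cap\gamma$, which contradicts the bound on order types. Thus $\LL$ has no largest cardinal, and by condensation $\LL\models\ZFC$.

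Let $\X$ consist of the $\N$-definable $Y\subseteq\LL$ such that $Y\cap\LL_\alpha\in\LL$ for all $\alpha$. Given $Y_1,\dots,Y_m\in\X$, each formula reflects from $(\LL,\in,Y_1,\dots,Y_m)$ to unboundedly many of the structures $(\LL_\alpha,\in,Y_1\cap\LL_\alpha,\dots,Y_m\cap\LL_\alpha)$. These structures belong to $\LL$, so $\X$ is closed under first order definability. Class replacement follows from Collection in $\N$, and ${<_\LL}\in\X$. Hence $(\LL,\X)\models\GBC$.

An $\Ord$-tree in $\X$ can be copied onto $\Ord$ using $<_\LL$, so it has an $\N$-definable cofinal branch $B$. Each $B\cap\LL_\alpha$ is the set of predecessors in $\LL_\alpha$ of a sufficiently high node of $B$. Therefore $B\in\X$.\done

\head{2.5.~Theorem.}\textit{Let $\N\models\ZF_0$. Suppose that $\N$ is layered, or that $\LL^{\N}$ has no expansion to a model of $\WC$. Then in $\N$:}

\noindent\textbf{(a)} \textit{Some definable $\Ord$-tree with universe $\Ord$ has no definable cofinal branch.}

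\noindent\textbf{(b)} \textit{$\Ord\to(\Ord)^2_2$ does not hold definably.}

\noindent\textbf{(c)} \textit{Some definable $\mathcal L_{\infty,\omega}$-theory of size $\Ord$ has no definable model, although each of its set-sized subtheories has a model.}

\head{Proof.}Part (a) follows from Lemmas 2.2--2.4. The other parts follow from it by the usual arguments; compare \cite[Section 3]{EH}.

For (b), write $t|\xi$ for the node of level $\xi$ below or equal to $t$. Order each level lexicographically, by comparing the ordinals $t|\xi$ and $t'|\xi$ at the first $\xi$ where they differ. Let $t_\alpha$ be the least ordinal on level $\alpha$. For $\alpha<\beta$, color $\{\alpha,\beta\}$ according to whether $t_\alpha\leq_{\mathrm{lex}}t_\beta|\alpha$. Suppose $H$ is a definable homogeneous proper class. For each $\xi$, the sequence $\langle t_\alpha|\xi:\alpha\in H\setminus\xi\rangle$ is weakly monotone, so by the pigeonhole principle it is eventually constant. The eventual values form a definable cofinal branch.

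For (c), use a constant $\bar t$ for each node and a unary predicate $B$. The axioms are $\bigvee_{t\in T_\alpha}B(\bar t)$ for each level $T_\alpha$, and $\neg(B(\bar t)\wedge B(\bar u))$ for incomparable $t,u$. Any set of these axioms is satisfied by the predecessors of a high enough node. A definable model of all of them gives a definable cofinal branch.\done

\head{2.6.~Remark.}The first hypothesis covers all models of $\ZF$. By Theorem 1.2, the second covers every model whose $\LL$ fails to satisfy $\ZFC+\Lambda$. The first also covers $H(\omega_2)$ under the Proper Forcing Axiom, since that structure then has a definable well-ordering of type $\omega_2$ \cite{Mo,CV}. So the definable tree property fails in $H(\omega_2)$ under this axiom, even though, by Baumgartner's theorem, there are no $\omega_2$-Aronszajn trees.

\sect{3.~Forests that hide classes from short formulae}

Fix $(\M,\X)\models\GBC$. The forests below are built inside $(\M,\X)$. They are class-sized versions of the back-and-forth trees of computable structure theory \cite{HW}, which are related to Marker's extensions \cite{Ma}. The idea of making an object definable only from a prescribed level of complexity onward also appears in forcing constructions of Harrington and of Kanovei and Lyubetsky; see \cite{KL}.

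\head{3.1.~Definition.}Let $A\in\X$ be a class of ordinals. Its \emph{$n$-th row} is $\{\alpha:\omega\cdot\alpha+n\in A\}$.

\smallskip\noindent\textbf{(a)} Let $\gamma=\omega\cdot\alpha+n$, and let $\sigma$ be a sequence of ordinals of length $m+1\leq n+1$. Let $\ell_0$ be $1$ if $\gamma\in A$ and $0$ otherwise. For $0<i\leq m$, let $\ell_i$ be the parity of $\sigma(i)$. The pair $(\gamma,\sigma)$ is a \emph{vertex} if $\ell_0,\dots,\ell_m$ has no two consecutive zeros. Its \emph{index} is $\gamma$, its \emph{height} is $n-m$, and its \emph{label} is $\ell_m$. It is a \emph{root} if $m=0$; otherwise it is a \emph{child} of its \emph{parent} $(\gamma,\sigma\res m)$.

\smallskip\noindent\textbf{(b)} The structure $\F(A)$ consists of the vertices with three relations:
\begin{itemize}
\item $uR_0v$ iff the index of $u$ is at most that of $v$;
\item $uR_1v$ iff $v$ is a child of $u$;
\item $uR_2v$ iff $u=v$, and this vertex has height $0$ and label $1$.
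\end{itemize}
An \emph{edge} is a triple $(j,u,v)$ with $uR_jv$. A \emph{support} is a set of vertices closed under parents.

\smallskip\noindent\textbf{(c)} Suppose $A$ and $A'$ have the same rows $0,\dots,k$. A \emph{$k$-map} from $\F(A)$ to $\F(A')$ is a bijection from a support of the first to a support of the second that preserves indices, heights, the child relation, and the labels of vertices of height at most $k$.

\medskip
A $k$-map is an isomorphism of the induced substructures, and its inverse is a $k$-map. If $A\subseteq A'$ have the same rows $0,\dots,k$, then $\F(A)$ is a substructure of $\F(A')$, and the identity on any support of $\F(A)$ is a $k$-map.

\head{3.2.~Lemma.}\textit{Let $s\subseteq t$ be supports of $\F(A)$.}

\noindent\textbf{(a)} \textit{Every $(k+1)$-map $f$ with domain $s$ extends to a $k$-map with domain $t$.}

\noindent\textbf{(b)} \textit{For every support $z\supseteq t$ there is a map $f:t\to t'$ from $\F(A)$ to itself that is a $k$-map for all $k$, fixes $s$ pointwise, and satisfies $t'\cap z=s$.}

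\head{Proof.}(a) For $v\in t\setminus s$, choose distinct limit ordinals $\theta_v$ above all ordinals occurring in the range of $f$. Extend $f$ from the roots downward. Send a new root $v$ of index $\gamma$ to $(\gamma,\langle\theta_v\rangle)$. Send a new vertex $v$ with parent $u$ to the result of appending $\theta_v+\varepsilon$ to $f(u)$, where $\varepsilon$ is the label of $v$ if $v$ has height at most $k$, and $\varepsilon=1$ otherwise.

We must check that $f(u)$ has label $1$ when $\varepsilon=0$. In that case $u$ has label $1$ and height at most $k+1$. If $u\in s$, its label is preserved by hypothesis. If $u$ is a new root, its label is preserved because rows $0,\dots,k+1$ agree. Any other new vertex of label $1$ was given an image of label $1$.

(b) Take a limit ordinal $\theta$ above all ordinals occurring in $z$. In each $(\gamma,\sigma)\in t$, replace $\sigma(i)$ by $\theta+\sigma(i)$ whenever $(\gamma,\sigma\res(i+1))\notin s$.\done

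\medskip
We call a map as in (b) a \emph{copy of $t$ over $s$ avoiding $z$}. Say that $\N\models\ZF_0$ \emph{exhibits} $\F(A)$ if $\M$ is an inner model of $\N$, some $\N$-definable structure is isomorphic to $\F(A)$, and for each $\gamma$ there is a sequence $\langle y_\xi:\xi\leq\gamma\rangle$ in $\N$ with $y_\xi$ corresponding to a vertex of index $\xi$. The isomorphism itself need not be definable.

\head{3.3.~Lemma.}\textit{If $\N$ exhibits $\F(A)$, then for each meta-theoretic $n$ the $n$-th row of $A$ is $\N$-definable. The definition depends only on $n$ and on the definition of the structure.}

\head{Proof.}A vertex $y$ has index $\gamma$ iff some strictly $R_0$-increasing sequence of length $\gamma+1$ ends with $y$ and meets each $R_0$-equivalence class below $y$. Indeed, such a sequence of the right length exists by hypothesis, and any two such sequences have definably isomorphic domains.

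Put $\lambda_0(v):=vR_2v$ and $\lambda_{n+1}(u):=\exists v\,(uR_1v\wedge\neg\lambda_n(v))$. A vertex of positive height has label $1$ iff it has a child of label $0$. So a vertex of height $n$ has label $1$ iff it satisfies $\lambda_n$. Thus $\alpha$ is in the $n$-th row iff some root of index $\omega\cdot\alpha+n$ satisfies $\lambda_n$.\done

\medskip
Given classes of ordinals $A_0,A_1,\dots$ in $\X$, let $A^k\in\X$ be the class whose rows $0,\dots,k$ are $A_0,\dots,A_k$ and whose other rows are empty. Thus $\F(A^0)\subseteq\F(A^1)\subseteq\cdots$.

\head{3.4.~Lemma.}\textit{Suppose $A_0,A_1,\dots$ lists all classes of ordinals in $\X$. Let $\N_0\subseteq\N_1\subseteq\cdots$ be models of $\ZF_0$ with union $\N$. Suppose that $\N_k$ exhibits $\F(A^k)$ by formulae and parameters independent of $k$, and that $\N_k$ and $\N_{k+1}$ agree on formulae of complexity less than $k$ with parameters in $\N_k$. Then:}

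\noindent\textbf{(a)} \textit{$\N_k$ and $\N$ agree on these formulae. Hence every $\N$-definable function on $\Ord$ is definable in all large $\N_k$.}

\noindent\textbf{(b)} \textit{Every member of $\X$, including $M$ itself, is $\N$-definable.}

\head{Proof.}Part (a) is the elementary chain argument. It implies $\N\models\ZF_0$, and together with Lemma 3.3 it shows that each $A_n$ is $\N$-definable. Let $\pi\in\X$ be a bijection from $\Ord$ onto $M$ that lists sets in order of rank. Some $A_n$ codes, by G\"odel pairing, the relation $\pi(\alpha)\in\pi(\beta)$. From this relation $\N$ defines $\pi$ by recursion. Every member of $\X$ is the image under $\pi$ of some $A_n$.\done

\sect{4.~The definable tree property in models of $\ZFC^-$}

We make $\F(A)$ definable by a variant of the club coding of Asper\'o and Friedman \cite{AF}; see also \cite{HL}. Here the vertices are added by the same forcing that codes them, so that $k$-maps act on the conditions. Unions of generic extensions as models of $\ZFC^-$ go back to Zarach \cite{Za}.

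Fix $(\M,\X)\models\GBC$, a class of ordinals $A\in\X$, and an uncountable regular cardinal $\kappa$ of $\M$. We treat two versions of the forcing together. In the \emph{preserving version} put $w(v)=1$ for every vertex $v$. In the \emph{collapsing version} put $w(v)=\gamma+1$, where $\gamma$ is the index of $v$.

\head{4.1.~Definition.}A condition $p$ of the class forcing $\PP=\PP_A$ consists of:
\begin{itemize}
\item an ordinal $\delta<\kappa$ and a set $d$ of fewer than $\kappa$ vertices;
\item for each $v\in d$, functions $x_v:\delta\to2$ and $g_v:\delta\to w(v)$;
\item a set $U$ of fewer than $\kappa$ triples $(j,x,y)$, where $j<3$ and $x,y$ are binary sequences of a common length in $(0,\delta]$;
\item for each edge $e=(j,u,v)$ with $u,v\in d$, a closed, possibly empty set $c_e\subseteq(0,\delta]$ such that $(j,x_u\res\xi,x_v\res\xi)\in U$ for all $\xi\in c_e$.
\end{itemize}
We put $q\leq p$ if $\delta^q\geq\delta^p$, $d^q\supseteq d^p$, the functions of $q$ extend those of $p$, $c_e^q\cap(\delta^p+1)=c^p_e$ for edges $e$ within $d^p$, and $U^p$ consists of the triples in $U^q$ of length at most $\delta^p$. For a support $s$, let $\PP(s)$ be the set of conditions with $d\subseteq s$. The restriction $p\res s\in\PP(s)$ keeps $\delta$ and $U$, and discards the vertices outside $s$ together with their edges.

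\head{4.2.~Lemma.}\textit{The following hold in $(\M,\X)$.}

\noindent\textbf{(a)} \textit{Each $\PP(s)$ is ${<}\kappa$-closed.}

\noindent\textbf{(b)} \textit{Let $t_1,t_2$ be supports with intersection $s$. Suppose $p\in\PP$, $q_i\in\PP(t_i)$, $q_i\leq p\res t_i$ for $i=1,2$, and $q_1\res s=q_2\res s$. Then there is $r\leq p$ with $d^r=d^p\cup d^{q_1}\cup d^{q_2}$ and $r\res t_i=q_i$ for $i=1,2$.}

\noindent\textbf{(c)} \textit{If $\langle D_i:i\in I\rangle$ is a set-indexed family of dense subclasses of $\PP$, then there is a support $s$ such that each $D_i\cap\PP(s)$ is dense in $\PP(s)$.}

\noindent\textbf{(d)} \textit{In the preserving version, if $\kappa^{<\kappa}=\kappa$, then each $\PP(s)$ is $\kappa^+$-cc.}

\head{Proof.}(a) Given a descending sequence of limit length less than $\kappa$, take unions in each coordinate, and let $\delta$ be the supremum of the ordinals $\delta^p$. If the supremum is attained, this is a lower bound. Otherwise add $\delta$ to every $c_e$, and add $(j,x_u,x_v)$ to $U$ for every edge $(j,u,v)$ within $d$. We call the result the \emph{canonical bound}.

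(b) Take $\delta$ and $U$ from $q_1$, and copy the coordinates of $q_1$ and $q_2$. Extend the functions at the remaining vertices of $p$ by zeros. Give each remaining edge $e$ the set $c^p_e$ if this is defined, and $\varnothing$ otherwise.

(c) By Collection, build an increasing $\kappa$-sequence of supports $s_\xi$ such that each condition of $\PP(s_\xi)$ has an extension in each $D_i\cap\PP(s_{\xi+1})$. Let $s$ be their union. Then $\PP(s)=\bigcup_{\xi<\kappa}\PP(s_\xi)$.

(d) Each condition lies in $\PP(t)$ for a support $t$ of size less than $\kappa$. By the $\Delta$-system lemma, among $\kappa^+$ conditions there are two with the same restriction to the intersection of their supports. They are compatible by (b).\done

\medskip
The case $t_1=t_2$ of (b) shows that $\PP(s)$ is a complete suborder of $\PP(t)$ whenever $s\subseteq t$. Call a filter $G\subseteq\PP$ \emph{generic} if each $G_s=G\cap\PP(s)$ is $\M$-generic. With the usual identifications, put
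\[
\M[G]=\bigcup_s\M[G_s].
\]
A \emph{name} is a $\PP(s)$-name for some support $s$. For atomic formulae, define $p\Vdash\varphi$ in any $\PP(s)$ containing $p$ and the conditions occurring in the names. Let $p\Vdash\neg\varphi$ mean that no extension of $p$ forces $\varphi$. Let $p$ force a conjunction if it forces both conjuncts, and let $p\Vdash\forall x\,\varphi(x)$ if $p\Vdash\varphi(\sigma)$ for all names $\sigma$. For each formula this relation belongs to $\X$. By Lemma 4.2(c), $G$ meets every dense class in $\X$. So the usual induction shows that a statement holds in $\M[G]$ iff some $p\in G$ forces it.

A $k$-map $f:s\to s'$ induces an isomorphism of $\PP(s)$ with $\PP(s')$, and so acts on names.

\head{4.3.~Lemma.}\textit{Let $f$ be a $k$-map from $\F(A)$ to $\F(A')$ with domain $s$, and let $\varphi$ have complexity at most $k$. For $p\in\PP(s)$ and $\PP(s)$-names $\vec\tau$, $p$ forces $\varphi(\vec\tau)$ in $\PP_A$ iff $f(p)$ forces $\varphi(f\vec\tau)$ in $\PP_{A'}$.}

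\head{Proof.}We use induction on $k$. Atomic formulae and conjunctions are immediate. Suppose $p$ does not force $\neg\psi(\vec\tau)$, so that some $q\leq p$ forces $\psi(\vec\tau)$. By Lemma 3.2(a), extend $f$ to a $(k-1)$-map $f'$ whose domain includes $d^q$. Then $f'(q)\leq f(p)$ forces $\psi(f\vec\tau)$, so $f(p)$ does not force $\neg\psi(f\vec\tau)$. If $p$ does not force $\psi(\sigma,\vec\tau)$, extend $f$ instead to a support for $\sigma$. Then $f(p)$ does not force $\psi(f'\sigma,f\vec\tau)$. The converses follow by using $f^{-1}$.\done

\head{4.4.~Lemma.}\textit{Let $G$ be generic.}

\noindent\textbf{(a)} \textit{If $\vec\tau$ are $\PP(s)$-names and $p\Vdash\varphi(\vec\tau)$, then $p\res s\Vdash\varphi(\vec\tau)$.}

\noindent\textbf{(b)} \textit{$\M[G]\models\ZFC^-$.}

\noindent\textbf{(c)} \textit{$\M[G_t]\cap\M[G_{t'}]=\M[G_{t\cap t'}]$ for all supports $t,t'$.}

\noindent\textbf{(d)} \textit{Every element of $\M[G]$ that is definable from parameters in $\M[G_s]$ belongs to $\M[G_s]$.}

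\noindent\textbf{(e)} \textit{Every $\M[G]$-definable function on $\Ord$ has the form $\alpha\mapsto\dot a_\alpha^{G_s}$, for some support $s$ and some sequence $\langle\dot a_\alpha:\alpha\in\Ord\rangle\in\X$ of $\PP(s)$-names.}

\head{Proof.}(a) Otherwise some $q\leq p\res s$ forces $\neg\varphi(\vec\tau)$. Take supports $t\supseteq s\cup d^p$ and $z\supseteq t\cup d^q$, and a copy $f$ of $t$ over $s$ avoiding $z$. By Lemma 4.3, $f(p)\Vdash\varphi(\vec\tau)$. But $q\leq p\res s=f(p)\res z$, so $q$ and $f(p)$ are compatible by Lemma 4.2(b).

(b) The model is a directed union of inner models of $\ZFC$, so only the two schemes need attention. By (a), if $\dot a$ and $\vec\tau$ are $\PP(s)$-names, then the subset of $\dot a^G$ defined by $\varphi(x,\vec\tau^{\,G})$ has the $\PP(s)$-name
\[
\{(\nu,p)\in\mathrm{dom}(\dot a)\times\PP(s):p\Vdash\nu\in\dot a\wedge\varphi(\nu,\vec\tau)\}.
\]
For Collection, let $D_\nu$, for $\nu\in\mathrm{dom}(\dot a)$, be the dense class of conditions that force $\forall y\,\neg\varphi(\nu,y,\vec\tau)$ or force $\varphi(\nu,\sigma,\vec\tau)$ for some $\sigma$. By Lemma 4.2(c), $G$ meets all these classes within a single set of conditions. Collect in $\M$ a set of names $\sigma$ that suffices for these conditions. They are $\PP(t)$-names for a single $t$, and their values form the required set in $\M[G_t]$.

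(c) Put $s=t\cap t'$. By $\in$-induction in $\M[G_{t\cup t'}]$, it suffices to treat an element $y$ of the intersection with $y\subseteq\M[G_s]$. Let $\sigma$ be a $\PP(t)$-name and $\sigma'$ a $\PP(t')$-name for $y$, and let $r\in G$ force $\sigma=\sigma'$. Let $\nu$ range over a set of $\PP(s)$-names whose values cover $y$, and put
\[
y'=\{\nu^G:\exists a\in\PP(t)\ (a\leq r\res t,\ a\res s\in G_s,\ a\Vdash\nu\in\sigma)\}.
\]
Then $y\subseteq y'\in\M[G_s]$. Suppose that $a$ witnesses $\nu^G\in y'$, but $\nu^G\notin y$. Some $b\leq r\res t'$ in $G_{t'}$ forces $\nu\notin\sigma'$. Take $c\in G_s$ below $a\res s$ and $b\res s$. By Lemma 4.2(b), extend $a$ within $\PP(t)$ and $b$ within $\PP(t')$ so that both restrict to $c$. The same lemma now gives a common extension of $a$, $b$ and $r$, which is absurd. So $y=y'$.

(d) Let $y$ be the unique solution of $\varphi(y,\vec\tau^{\,G})$, where $\vec\tau$ are $\PP(s)$-names. Choose $t\supseteq s$, a $\PP(t)$-name $\sigma$ for $y$, and $p\in G_t$ forcing $\varphi(\sigma,\vec\tau)$. As in (a), every $q\leq p$ is compatible with $f(p)$ for some copy $f:t\to t'$ over $s$ with $t\cap t'=s$. By genericity, $f(p)\in G$ for some such $f$. Lemma 4.3 and uniqueness give $(f\sigma)^G=y$. Now apply (c).

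(e) Let $\varphi(\alpha,y,\vec\tau^{\,G})$ define the function, where $\vec\tau$ are $\PP(s)$-names. Let $O_\alpha$ be the open set of those $p\in\PP(s)$ that force $\varphi(\check\alpha,\nu,\vec\tau)$ in $\PP$ for some $\PP(s)$-name $\nu$. By (d) and (a), $G_s$ meets $O_\alpha$. Using global choice, pick an antichain that is maximal within $O_\alpha$, pick such a name for each of its members, and mix these names to obtain $\dot a_\alpha$.\done

\head{4.5.~Lemma.}\textit{If $G$ is generic, then $\M[G]$ exhibits $\F(A)$, by fixed formulae with the parameters $\kappa$ and $U=\bigcup_{p\in G}U^p$.}

\head{Proof.}Write $x_v$ and $c_e$ for the unions of these coordinates along $G$. Any condition can be given new vertices, and lengthened by zeros. It can also be lengthened by one step, with arbitrary new values and with the new length added to every $c_e$. So the $x_v$ are distinct members of ${}^\kappa2$, and each $c_e$ is club in $\kappa$. In $\M[G]$, for $x,y\in{}^\kappa2$, put
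\[
xR^*_jy\iff\{\xi<\kappa:(j,x\res\xi,y\res\xi)\in U\}\text{ contains a club.}
\]
Clearly $uR_jv$ implies $x_uR_j^*x_v$. We claim that $R^*_j$ holds of no other pair.

Otherwise the pair and its club lie in some $\M[G_s]$. So some $p_0$ forces in $\PP(s)$ that a club $\dot C$ witnesses $\dot xR_j^*\dot y$, and that $(\dot x,\dot y)\neq(\dot x_u,\dot x_v)$ for every edge $(j,u,v)$ within $s$. By ${<}\kappa$-closure, build in $\M$ a descending sequence $\langle p_n:n<\omega\rangle$ in $\PP(s)$, with strictly increasing lengths $\delta_n$, such that $p_{n+1}$
\begin{itemize}
\item decides $\dot x\res\delta_n$ and $\dot y\res\delta_n$;
\item forces that $\dot C$ meets $(\delta_n,\delta_{n+1})$;
\item forces that $(\dot x,\dot y)$ and $(\dot x_u,\dot x_v)$ differ below $\delta_{n+1}$, for each edge $(j,u,v)$ within $d^{p_n}$.
\end{itemize}
Let $q$ be the canonical bound, of length $\delta$. It forces $\delta\in\dot C$, and it decides $(\dot x\res\delta,\dot y\res\delta)$ to be a pair $(x',y')$ that differs from $(x^q_u,x^q_v)$ for each edge $(j,u,v)$ within $d^q$. Hence $(j,x',y')\notin U^q$. No extension of $q$ adds triples of length $\delta$, so this contradicts the choice of $p_0$.

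Thus $v\mapsto x_v$ is an isomorphism of $\F(A)$ onto the class $\{x:xR_0^*x\}$ with the relations $R^*_j$. Its restriction to any support belongs to $\M[G]$, which provides the required sequences.\done

\medskip
The next lemma is a version of the L\'evy--Solovay argument.

\head{4.6.~Lemma.}\textit{Suppose $(\M,\X)\models\GBC+\forall\mu\ \Ord\to(\Ord)^n_\mu$ for each meta-theoretic $n\geq 1$. Let $\M$ be an inner model of $\N\models\ZFC^-$, and suppose that every member of $\X$ is $\N$-definable. Suppose also that every $\N$-definable function on $\Ord$ has the form $\alpha\mapsto\dot a_\alpha^g$, where $g\in\N$ is $\M$-generic for a set forcing $Q$ and $\langle\dot a_\alpha:\alpha\in\Ord\rangle\in\X$ is a sequence of $Q$-names. Then $\N$ has the definable tree property, and all the relations $\Ord\to(\Ord)^n_\mu$ hold definably in $\N$.}

\head{Proof.}Let $c:[\Ord]^n\to\mu$ be $\N$-definable. Identifying $[\Ord]^n$ with $\Ord$, write $c(u)=\dot a_u^g$. In $(\M,\X)$, color $u$ by $\{(p,\xi)\in Q\times\mu:p\Vdash\dot a_u=\check\xi\}$. There are only set-many colors, so some proper class in $\X$ is homogeneous. This class is $\N$-definable and homogeneous for $c$.

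Now let $T$ be a definable $\Ord$-tree of $\N$, and write its $\alpha$-th level as $\dot a^g_\alpha$. In $(\M,\X)$, choose names $\dot t_\alpha$ that are forced to lie in $\dot a_\alpha$ if the latter is nonempty. Then $\alpha\mapsto t_\alpha=\dot t_\alpha^g$ is $\N$-definable. Color $\alpha<\beta<\gamma$ according to whether $t_\beta|\alpha=t_\gamma|\alpha$, and take a definable homogeneous proper class $H$. Level $\min H$ is a set, so equality holds throughout $H$. The nodes $t_\beta|\alpha$, for $\alpha<\beta$ in $H$, generate a definable cofinal branch.\done

\head{4.7.~Theorem.}\textit{Let $(\M,\X)$ be a countable model of $\GBC$, and let $\kappa$ be an uncountable regular cardinal of $\M$. Then $\M$ is a definable inner model of some $\N\models\ZFC^-$ such that:}

\noindent\textbf{(a)} \textit{$\N$ has no new sequences of ordinals of length less than $\kappa$.}

\noindent\textbf{(b)} \textit{$\X$ consists exactly of the $\N$-definable $Y\subseteq M$ such that $Y\cap\VV_\alpha^{\M}\in M$ for all $\alpha$.}

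\noindent\textbf{(c)} \textit{If $(\M,\X)\models\WC$, then $\N$ has the definable tree property, and $\Ord\to(\Ord)^n_\mu$ holds definably in $\N$ for all $\mu$ and all meta-theoretic $n\geq1$.}

\noindent\textit{We can arrange that $\kappa$ is the largest cardinal of $\N$. If $\kappa^{<\kappa}=\kappa$ in $\M$, we can arrange instead that $\M$ and $\N$ have the same cardinals.}

\head{Proof.}List the classes of ordinals in $\X$ as $A_0,A_1,\dots$. The orders $\PP_{A^k}$ increase with $k$. Each $\PP(s)$, for $s$ a support of some $\F(A^k)$, is a complete suborder of their union. Since $\M$ is countable, there is a filter $G$ on the union such that every $G_s$ is $\M$-generic. Put
\[
\N_k=\M[G\cap\PP_{A^k}],\qquad\N=\bigcup_k\N_k.
\]
Apply Lemma 4.3 to identity maps from $\F(A^k)$ to $\F(A^{k+1})$, both for a formula and for its negation. This shows that $\N_k$ and $\N_{k+1}$ agree on formulae of complexity less than $k$. The set $U$ is determined by $G_\varnothing$, so it does not depend on $k$. By Lemmas 4.4(b) and 4.5, Lemma 3.4 applies. Hence $\N\models\ZFC^-$, every member of $\X$ is $\N$-definable, and the conclusion of Lemma 4.4(e) holds for $\N$.

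Part (a) follows from Lemma 4.2(a), and (c) from Lemma 4.6 and Theorem 1.2(c). For (b), let $Y$ be as described, and write $Y\cap\VV^{\M}_\alpha=\dot a_\alpha^{G_s}$. For each $\alpha$, some $p\in G_s$ forces $\dot a_\alpha=\check y$ for some $y$. By the pigeonhole principle in $\N$, a single $p\in G_s$ does so for unboundedly many $\alpha$. Then $Y=\bigcup\{y:\exists\alpha\ p\Vdash\dot a_\alpha=\check y\}\in\X$.

In the collapsing version, the generic function $g_v$ maps $\kappa$ onto $w(v)$, so $\kappa$ is the largest cardinal. In the preserving version, Lemma 4.2(a,d) shows that no $\M[G_s]$ collapses a cardinal.\done

\medskip
Hamkins, Linetsky and Reitz \cite{HLR} showed that the classes of a countable model of $\GBC$ can be made definable in an extension satisfying $\ZFC$. The point of (b) is that, without Power Set, this can be done without making any further amenable class definable. The construction also gives a result about models of full $\ZFC$.

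\head{4.8.~Theorem.}\textit{Let $\lambda$ be weakly compact, and let $\kappa<\lambda$ be regular and uncountable. There is a ${<}\kappa$-closed forcing extension in which $\lambda=\kappa^+$ and every $\kappa^+$-tree definable over $H(\kappa^+)$ has a cofinal branch definable over $H(\kappa^+)$.}

\head{Proof.}Choose sets $A_n\subseteq\lambda$ as follows. Let $A_0$ code an enumeration of $\VV_\lambda$, as in the proof of Lemma 3.4. Only $\lambda$ many colorings $[\lambda]^m\to\mu$, with $m<\omega$ and $\mu<\lambda$, are definable over $(\VV_\lambda,\in,A_0,\dots,A_n)$. Let $A_{n+1}$ code a homogeneous set of size $\lambda$ for each of them. Let $\X$ be the family of sets definable over one of these structures. Then $(\VV_\lambda,\X)$ satisfies the first hypothesis of Lemma 4.6.

Let $A\subseteq\lambda$ have the rows $A_n$. Let $G$ be $\VV$-generic for the collapsing version of $\PP_A$, formed in $(\VV_\lambda,\VV_{\lambda+1})$. This forcing is ${<}\kappa$-closed. Lemma 4.2(c), applied to the downward closure of a maximal antichain, gives a predense subset of that antichain of size less than $\lambda$. So the forcing is $\lambda$-cc. It follows that $\lambda=\kappa^+$ in $\VV[G]$, and that $H(\kappa^+)$ there is $\VV_\lambda[G]$. By Lemmas 4.5 and 3.3, this structure defines each $A_n$. It therefore defines the ground model $\VV_\lambda$ and every member of $\X$.

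It remains to see that the sequence of names in Lemma 4.4(e) can be found in $\X$. Suppose the formula $\varphi$ there has complexity $k$. By Lemma 3.2(a), the empty $(k+1)$-map from $\F(A)$ to $\F(A^{k+1})$ extends to a $k$-map $f\in\VV_\lambda$ with domain $s$. By Lemma 4.3, the forcing relation for $\varphi$, restricted to $\PP(s)$ and its names, is definable from $f$ and $A^{k+1}$. The construction of the sequence used only this relation and a well-ordering of $\VV_\lambda$. So Lemma 4.6 applies.\done

\sect{5.~The definable tree property without Foundation}

If Foundation is given up instead of Power Set, the forests can be written directly into the membership relation. We then also obtain the partition property for arbitrary proper classes.

\head{5.1.~Theorem.}\textit{Let $(\M,\X)$ be a countable model of $\WC$. Then $\M$ is the class of well-founded sets of some $\N\models\ZFC^{-\mathrm f}$ that has the definable tree property and the definable proper class partition property.}

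\head{Proof.}Given $A$, build a class structure $K(A)$ of terms in $(\M,\X)$. First form the cumulative hierarchy over objects $a_v$, one for each vertex of $\F(A)$, identifying $a_v$ with $\{a_v\}$. Then adjoin an object $b_e$ for each edge $e=(j,u,v)$, identified with $\{b_e,\langle j,a_u,a_v\rangle\}$, and close again under the formation of sets. In $K(A)$ the extension of each object is a set, and each set of objects is the extension of exactly one object. By Rieger's theorem \cite{Ri}, such a structure satisfies $\ZFC^{-\mathrm f}$; Collection is inherited from $(\M,\X)$.

The well-founded sets of $K(A)$ form a copy of $\M$. The only sets that are members of themselves are the $a_v$ and the $b_e$. So the $a_v$ are exactly the solutions of $x=\{x\}$, and $(j,u,v)$ is an edge iff $x=\{x,\langle j,a_u,a_v\rangle\}$ has a solution, which is then unique. Thus $K(A)$ exhibits $\F(A)$ by fixed formulae.

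Let $\ker(x)$ be the set of $v$ such that $a_v$ is in the transitive closure of $\{x\}$. For a support $s$, let $K_s=\{x:\ker(x)\subseteq s\}$. A $k$-map $f:s\to s'$ from $\F(A)$ to $\F(A')$ induces an isomorphism $K_s\to K_{s'}$ by substitution in terms. By Lemma 3.2(a) and induction on $k$, for $\varphi$ of complexity at most $k$ and $\vec x$ in $K_s$ we have
\[
K(A)\models\varphi(\vec x)\iff K(A')\models\varphi(f\vec x).\tag{$**$}
\]
List the classes of ordinals in $\X$ as $A_0,A_1,\dots$. By $(**)$, Lemma 3.4 applies to $\N_k=K(A^k)$. So the union $\N$ satisfies $\ZFC^{-\mathrm f}$ and defines every member of $\X$.

For a fixed support $s$, $\N$ can evaluate the terms in $K_s$ by recursion, using the set function $v\mapsto a_v$ on $s$. So a subclass of $K_s$ that lies in $\X$, as a class of terms, is $\N$-definable. Conversely, an $\N$-definable subclass of $K_s$ is definable in some $K(A^k)$, and so lies in $\X$.

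\smallskip\noindent\textbf{Trees.} Suppose $y\in K_t$ is definable from parameters in $K_s$, where $s\subseteq t$. Let $f:t\to t'$ be a copy of $t$ over $s$ avoiding $t$. Then $f(y)=y$ by $(**)$, so $\ker(y)\subseteq t\cap t'=s$. Hence an $\Ord$-tree that is definable from parameters in $K_s$ has all its levels in $K_s$. It therefore lies in $\X$, where it has a cofinal branch.

\smallskip\noindent\textbf{Partitions.} Let a proper class $Z$ and a coloring $c:[Z]^2\to2$ be defined from parameters in $K_s$, by formulae of complexity less than $m$. If $Z\subseteq K_s$, then $Z$ and $c$ lie in $\X$, and we apply global choice and Theorem 1.2(c).

Otherwise fix $z\in Z\setminus K_s$, and work in the forests $\F(A^k)$ for large $k\geq m$. Let $t$ be the least support containing $s\cup\ker(z)$, and let $v\in t\setminus s$ have least height. Then $v$ has no child in $t$, so $v\in\ker(z)$ by the minimality of $t$. Let $S$ consist of the vertices $u\notin t$ of these forests such that
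\begin{itemize}
\item $u$ has the same parent as $v$, or both are roots of the same index; and
\item $u$ has the same label as $v$, if $v$ has height at most $m$.
\end{itemize}
Using $\lambda_0,\dots,\lambda_m$, we see that $\{a_u:u\in S\}$ is a definable proper class of $\N$.

For $u\in S$, let $z_u$ result from substituting $u$ for $v$ in the term $z$. The map $a_u\mapsto z_u$ is $\N$-definable by evaluation of this term, and it is injective since $v\in\ker(z)$. Replacing $v$ by $u$ is an $m$-map that fixes $s$, so $z_u\in Z$. Any pair from $S$ is carried to any other pair by an $m$-map that fixes $t\setminus\{v\}$. By $(**)$, the class $\{z_u:u\in S\}$ is homogeneous for $c$.\done

\sect{6.~The strength of definable weak compactness}

We can now see that the condition on $\LL$ in Theorem 2.5 is the best possible for countable models.

\head{6.1.~Theorem.}\textit{The following are equivalent for a countable $\M\models\ZFC^-+\VV=\LL$.}

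\noindent\textbf{(a)} \textit{$\M$ has an expansion to a model of $\WC$.}

\noindent\textbf{(b)} \textit{$\M=\LL^{\N}$ for some $\N\models\ZF_0$ that has the definable tree property, or in which $\Ord\to(\Ord)^2_2$ holds definably.}

\noindent\textbf{(c)} \textit{$\M=\LL^{\N}$ for some $\N\models\ZFC^-$ with both properties.}

\noindent\textbf{(d)} \textit{$\M=\LL^{\N}$ for some $\N\models\ZFC^{-\mathrm f}$ with both properties.}

\noindent\textit{The theories of these models $\M$ are exactly the consistent completions of $\ZFC+\Lambda+\VV=\LL$. Moreover, each of $\ZF_0$, $\ZFC^-$ and $\ZFC^{-\mathrm f}$ has a model with either property iff $\ZFC+\Lambda$ is consistent.}

\head{Proof.}The expansion in (a) may be taken countable. So (a) implies (c) and (d), by Theorems 4.7 and 5.1. Each of these implies (b), and (b) implies (a) by Theorem 2.5. The description of the theories is now Theorem 1.2(a,b). Finally, if $\N\models\ZF_0$ has either property, then $\LL^{\N}\models\ZFC+\Lambda$. Conversely, if $\ZFC+\Lambda$ is consistent, then Theorem 1.2(b) gives a model to which Theorems 4.7 and 5.1 apply.\done

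\head{6.2.~Remark.}Two cases are not settled here. First, the coding of Section 4 needs an uncountable cardinal, so we do not know the exact strength of the definable tree property over $\ZFC^-$ + ``every set is countable''. Second, over $\ZFC^-$ we obtained the partition property for classes of ordinals, but not for arbitrary proper classes. In both cases Theorem 2.5 gives $\ZFC+\Lambda$ as a lower bound.

\end{document}
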